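\documentclass[12pt]{article}
\usepackage[left=3cm,right=3cm,top=2.8cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Err}{\mathrm{Err}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Span}{span}
\newcommand{\bex}{\overline{\ex}}
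\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\step}{\medbreak\noindent$\blacktriangleright$ }

\title{Horofunctions on nilpotent groups\\ of arbitrary rank and step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodart and Tashiro conjectured that only virtually abelian groups have Cayley graphs with countably many horofunctions. We prove this for all finitely generated nilpotent groups, under one mild condition on the generating set.
\begin{itemize}[leftmargin=6mm,rightmargin=2mm]
\item If a nilpotent group $G$ is not virtually abelian, and its generators have distinct images in $H_1(G;\R)$, then the horoboundary has the cardinality of the continuum. This covers every irredundant generating set when the abelianization is torsion-free.
\item The horofunctions come from three sources: Bohr sets produced by gaps between perfect powers, geodesic rays minimizing a polynomial action, and $2$-step quotients which become visible at infinity.
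\end{itemize}
\end{abstract}

\bigbreak
A finitely generated group $G$ acts on the horofunction boundary $\partial(G,S)$ of each of its Cayley graphs \cite{Gro}. Karlsson observed that, if $G$ is infinite and this boundary is countable, then a finite-index subgroup of $G$ surjects onto $\Z$. This raised the question whether polynomial growth forces a countable boundary, which would lead to a new proof of Gromov's theorem (see \cite{Kar,TY}). The boundary is indeed countable for $\Z^r$ \cite{Dev}, and groups with a finite boundary are now known to be virtually cyclic \cite{RY,BRY}.

Bodart and Tashiro \cite{BT} showed that the answer is negative. They found uncountably many horofunctions on every Cayley graph of the $3$-dimensional Heisenberg group, and uncountably many Busemann points on the standard Cayley graphs of free nilpotent groups of step at least $3$. They proposed the following.

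\begin{conjecture}[{\cite[Conjecture 1(a)]{BT}}]
Countability of $\partial(G,S)$ is equivalent to $G$ being virtually abelian.
\end{conjecture}

Their argument for the Heisenberg group compares the word metric with a sub-Finsler metric, whose horofunctions had been computed in \cite{FN}. Such a comparison can already fail in step $2$ \cite{BL}, and the boundaries studied in higher step by Fisher \cite{Fis} concern homogeneous metrics on Lie groups. We work directly with words, and treat nilpotent groups of any rank and step, graded or not.

\bigbreak
Let $S$ be a finite symmetric generating set of a nilpotent group $G$, and let $P$ be the convex hull of its image in $V_1=H_1(G;\R)$. We call a vertex of $P$ \emph{simple} if it is the image of only one generator.

\begin{main}\label{thm:A}
Let $G$ be a finitely generated nilpotent group which is not virtually abelian. If the vertices of $P$ are simple, then $\partial(G,S)$ has the cardinality of the continuum.
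\end{main}

\begin{maincor}\label{cor:B}
Let $G$ be a non-abelian finitely generated nilpotent group with torsion-free abelianization. For every generating set $\Sigma$ which is minimal under inclusion, $\partial(G,\Sigma^{\pm})$ has the cardinality of the continuum.
\end{maincor}

We prove a more precise statement, in which the hypothesis on $S$ appears only once. Write $\gr\g=V_1\oplus V_2\oplus\cdots$ for the graded Lie algebra of $G$. A graded Lie algebra generated by a $2$-dimensional first layer is called \emph{filiform} if its other layers have dimension at most $1$.

\begin{main}\label{thm:C}
Let $G$ be a finitely generated nilpotent group which is not virtually abelian, and $S$ any finite symmetric generating set. Each of the following conditions implies that $\partial(G,S)$ has the cardinality of the continuum.
\begin{enumerate}[leftmargin=8mm,label={\normalfont(\arabic*)}]
\item Two adjacent vertices of $P$ generate a non-filiform subalgebra of $\gr\g$. In this case there is even a continuum of Busemann points.
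\item Some simple vertex $A$ satisfies $[A,[A,V_1]]\ne0$.
\item Every vertex $A$ satisfies $[A,[A,V_1]]=0$.
\end{enumerate}
\end{main}

For (1) and (2), we use that a horofunction records exactly which words are geodesic. This lets us work inside a monoid generating a subgroup of rank $2$, regardless of the rest of $G$. Section \ref{sec:fil} treats the case where this subgroup is filiform. Section \ref{sec:nonfil} treats the other case, by extending the idea behind the Cartan example of \cite{BT}. Part (3) is proved in Section \ref{sec:two}.

We do not settle the whole conjecture. It remains open here for generating sets with non-simple vertices which satisfy none of (1)--(3), and we say nothing about groups which are not nilpotent.

\section{Preliminaries}

\subsection{Horofunctions on nilpotent groups}

Write $|g|$ for the word length with respect to $S$. The \emph{horofunctions} are the pointwise limits of the functions
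\[ x\longmapsto |g_nx|-|g_n|\qquad\text{where } |g_n|\to\infty. \]
Such a limit is a \emph{Busemann point} if $(g_n^{-1})$ can be taken to be a geodesic ray. There are at most continuum many horofunctions, so we only need lower bounds.

Let $T$ be the finite torsion subgroup of $G$. Every horofunction of $G/T$ has the form $xT\mapsto\min_{xT}\varphi-\min_T\varphi$ for a horofunction $\varphi$ of $G$. Moreover, rays with distinct Busemann points in $G/T$ lift to rays with distinct Busemann points in $G$ \cite[\S1.3]{BT}. Our hypotheses pass to $G/T$, so \emph{we assume from now on that $G$ is torsion-free}.

Let $\g$ be the Lie algebra of the Mal'cev completion, $\g=\g^1\supset\g^2\supset\cdots$ its lower central series, and $V_j=\g^j/\g^{j+1}$. The image of $g\in G$ in $V_1$ is denoted $\bar g$. In a basis adapted to this series, the vectors lifting a basis of $V_j$ have \emph{weight} $j$. We use the following standard facts (see \cite[Chapters 13 and 14]{DK}).
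\begin{itemize}[leftmargin=6mm]
\item Word length is comparable to $\max|c|^{1/j}$, where $c$ runs over the coordinates of $\log g$ and $j$ is the weight of $c$.
\item In a finitely generated nilpotent group $\Gamma$ of step $s$, a power $y^n$ of $y\in\gamma_j(\Gamma)$ has length $O(|n|^{1/j})$. An element of $\gamma_s(\Gamma)$ of length $r$ in $\Gamma$ has length $O(r^s)$ in $\gamma_s(\Gamma)$.
\item Every iterated bracket of elements of $\log G$ has a positive multiple in $\log G$.
\end{itemize}

\subsection{Exposed sets of generators}

Words whose letters lie over a proper face of $P$ are geodesic \cite{Dev,Wal}. We iterate this observation.

\begin{definition}
A non-empty set $E\subseteq S$ is \emph{exposed} if there are a chain $S=E_0\supseteq\dots\supseteq E_r=E$ with $r\ge1$, and homomorphisms $\phi_j\colon\langle E_{j-1}\rangle\to\R$, such that $\phi_j\le1$ on $E_{j-1}$ with equality exactly on $E_j$.
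\end{definition}

Given such a set, $\Gamma$ and $M$ denote the subgroup and the submonoid generated by $E$. All the $\phi_j$ restrict to the same homomorphism $\ell\colon\Gamma\to\Z$. We write $\h$ for the Lie algebra of $\Gamma$, and $\gr\h=\bigoplus W_j$. The \emph{rank} of $E$ is $\dim W_1$. In rank $2$, the image of $E$ spans a segment of the line $\{\ell=1\}\subset W_1$.

\begin{lemma}\label{lem:exposed}
We have $M=\{g\in\Gamma:|g|=\ell(g)\}$, and every geodesic word representing an element of $M$ has all its letters in $E$.
\end{lemma}
\begin{proof}
Since $|g|\ge\phi_1(g)$, equality holds on $M$. Conversely, consider a word of length $\ell(g)$ representing $g\in\Gamma$. Applying $\phi_1$ shows that its letters lie in $E_1$. Applying $\phi_2$ then shows that they lie in $E_2$, and so on.
\end{proof}

\begin{lemma}\label{lem:edge}
Let $A,B$ be adjacent vertices of $P$. There is an exposed set $E$ of rank $2$ such that $\gr\h$ surjects onto the subalgebra generated by $A$ and $B$. If $A$ is simple, we can arrange that the generator over $A$ lies in $E$ and is the only letter over one endpoint of the segment.
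\end{lemma}
\begin{proof}
Start with the set $E$ of all generators over $[A,B]$, and let $t$ be a linear form with $t(A)=0$ and $t(B)=1$. If $E$ has rank at least $3$, its convex hull in $W_1$ is a polytope of dimension at least $2$ in the hyperplane $\{\ell=1\}$. Replace $E$ by the letters over an edge of this polytope on which $t$ is non-constant. This is a smaller exposed set, so we eventually reach rank $2$. If $A$ is simple, its generator is the unique minimizer of $t$ at each stage. It is then a vertex, and we choose an edge issuing from it.
\end{proof}

\subsection{Graded Lie algebras of rank 2}

The next lemma is essentially Vergne's classification of graded filiform algebras \cite{Ver}.

\begin{lemma}\label{lem:vergne}
Suppose $\dim W_1=2$ and $\dim W_3=1$. Let $Y$ span the line of $W_1$ commuting with $W_2$. Take $X\in W_1\setminus\R Y$, and set $Y_j=\ad_X^jY$.
\begin{enumerate}[leftmargin=8mm,label={\normalfont(\alph*)}]
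\item If $\gr\h$ is filiform of step $s$, then either $Y_{s-1}\ne0$, or $s\ge5$ and $Y_{s-2}\ne0$.
\item Otherwise, the least $J\ge2$ with $\dim W_J\ge2$ is odd, say $J=2i+3$. We have $W_j=\R Y_{j-1}$ for $2\le j<J$, and $[Y_j,Y_l]=0$ for $j+l\le2i$. The vectors $Y_{J-1}$ and $[Y_i,Y_{i+1}]$ form a basis of $W_J$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $[Y,W_j]=0$ for all $j\ge2$, then $W_j=\R Y_{j-1}$ and we are done. Otherwise let $J\ge4$ be minimal with $[Y,W_{J-1}]\ne0$. Then $W_j=\R Y_{j-1}$ for $2\le j<J$. From
\[ [X,[Y_j,Y_l]]=[Y_{j+1},Y_l]+[Y_j,Y_{l+1}] \]
and induction on $j+l$, we get $[Y_j,Y_l]=0$ for $j+l<J-2$. We also get $[Y_j,Y_l]=(-1)^jZ$ for $j+l=J-2$, where $Z=[Y,Y_{J-2}]\ne0$. Antisymmetry forces $J=2i+3$ with $i\ge1$. The layer $W_J$ is spanned by $Y_{J-1}$ and $Z$, so (b) holds if $\dim W_J=2$.

If $\dim W_J=1$, it remains to see that $W_{J+1}=0$. Adding a multiple of $Y$ to $X$, we may assume $Y_{J-1}=0$. The vectors $d_j=(-1)^j[Y_j,Y_{J-1-j}]$ satisfy $d_j-d_{j+1}=[X,Z]$ and $d_0=d_{i+1}=0$. Hence $[X,Z]=0$. Also $[Y,Z]=0$, since $Y$ commutes with $Y_i$ and $Y_{i+1}$.
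\end{proof}

\section{Filiform subgroups}\label{sec:fil}

\begin{proposition}\label{prop:fil}
Let $E$ be an exposed set of rank $2$ with $\gr\h$ filiform. Suppose that $a\in E$ is the only letter over an endpoint of the segment, and that $[\bar a,W_2]\ne0$. Then $\partial(G,S)$ has the cardinality of the continuum.
\end{proposition}

The idea is as follows. The element represented by a word in $E$ approximately determines the power sums, up to some degree $k\ge2$, of the positions of the letters other than $a$. We choose these sums so that one letter is forced to sit near a very large position $N$. The $k$-th power sum is then confined to short intervals around consecutive $k$-th powers. Multiplying by the powers of a fixed element samples these intervals along an arithmetic progression, whose step we are free to choose.

In this section, $\|\cdot\|$ is the word length on $\Gamma$ with respect to $E^\pm$.

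\subsection{Deep elements of the monoid}

We need a linear bound for common multiples in $M$; compare \cite[Lemma 4.2]{Wal}. The exchange of subwords below is modelled on the semigroup laws of nilpotent groups, due to Mal'cev and to Neumann and Taylor \cite{NT}.

\begin{lemma}\label{lem:ore}
Let $\Gamma$ be any nilpotent group generated by a finite set $E$, with a homomorphism $\ell\colon\Gamma\to\Z$ equal to $1$ on $E$. For each $r\ge1$ there is $d_r\in M$ of length $O(r)$ such that $d_rx\in M$ whenever $\|x\|\le r$.
\end{lemma}
\begin{proof}
We induct on the step $s$. If $s=1$, take $d_r=\prod_{t\in E}t^r$. Otherwise, the result for $\Gamma/\gamma_s(\Gamma)$ gives elements $d'_r\in M$ with $d'_rx=mz$, where $m\in M$ and $z\in\gamma_s(\Gamma)$. Applying $\ell$ shows that $m$, and hence $z$, has length $O(r)$. So it suffices to find $d''\in M$ of length $O(r)$ with $d''z\in M$ for all such $z$, and to take $d_r=d''d'_r$.

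The central subgroup $\gamma_s(\Gamma)$ is generated by finitely many commutators $[y,t]=yty^{-1}t^{-1}$ with $y\in\gamma_{s-1}(\Gamma)$ and $t\in E$. By concatenation, we only need to treat $z=[y,t]^n$ with $n=O(r^s)$. For each power of two $\rho\le r$, the induction hypothesis gives $u,u'\in M$ of length $O(\rho)$ with $u'\equiv uy^{\rho^{s-1}}$ modulo $\gamma_s(\Gamma)$. Then
\[ u't^\rho u\cdot uu'=ut^\rho u'\cdot u'u\cdot[y,t]^{\rho^s}. \]
Let $d''$ be the product, over all $\rho$, of a large but bounded number of copies of each of these two words. Exchanging copies according to the digits of $|n|$ in base $2^s$ gives a positive word for $d''[y,t]^n$.
\end{proof}

If $\|u\|\le\varepsilon r$ and $L=O(r)$, the coordinate estimates give $\|a^{-L}ua^L\|=O(\varepsilon^{1/s}r)$. Apply the lemma with $r$ a large multiple of $p$, and put $L=\ell(d_r)$ and $h_p=d_ra^{-L}$. We obtain $h_p\in\ker\ell$ with $\|h_p\|=O(p)$, and $L=O(p)$, such that
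\begin{equation}\label{eq:deep}
h_p\,u\,a^L\in M\qquad\text{for all $u\in\ker\ell$ with $\|u\|\le p$.}
\end{equation}

\subsection{Computations of moments}

For $s\in E$ put $n_s=sa^{-1}$, and write $h^{(x)}=a^xha^{-x}$. Consider a word of length $T$ whose letters other than $a$ are $s_1,\dots,s_q$, at positions $0\le x_1<\dots<x_q<T$. It represents
\[ n_{s_1}^{(x_1)}\cdots n_{s_q}^{(x_q)}\cdot a^T. \]
Choose $b\in E\setminus\{a\}$ closest to $a$ on the segment. Put $X=\log a$ and $Y_j=\ad_X^j\log n_b\in\h$. Let $k\ge2$ be the largest index for which $Y_k$ is non-zero in $W_{k+1}$. By Lemma \ref{lem:vergne}(a), the Lie algebra of $\ker\ell$ has a basis consisting of $Y_0,\dots,Y_k$ and possibly one central vector $Z$ of weight $k+2$. The vector $Z$ occurs only if $k\ge3$. In both cases $Y_{k+1}=0$.

For $h\in\ker\ell$, let $c_i(h)$ be the coefficient of $Y_i$ in $\log h$. It has weight $i+1$. By our choices, $y_s:=c_0(n_s)\ge1$ for every $s\ne a$. The \emph{moments} of the word are
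\[ \mu_i=\frac1{i!}\sum_{l=1}^qy_{s_l}x_l^i. \]

\begin{lemma}\label{lem:moments}
Let $p\to\infty$, $p=o(N)$ and $1\le\lambda\le N$. Let $h\in\ker\ell$ satisfy $c_0(h)\in\{0,1\}$ and $c_i(h)=O(\lambda N^{i-1})$ for $1\le i\le k$. If $h_ph=n_{s_1}^{(x_1)}\cdots n_{s_q}^{(x_q)}$ as above, then
\[ \mu_i=c_i(h)+O(p^{i+1})+o(\lambda N^{i-1})\qquad(0\le i\le k). \]
The constant in $O(p^{i+1})$ depends only on $E$.
\end{lemma}
\begin{proof}
For a product of any number of elements $f_l\in\ker\ell$, put $\kappa_j=\sum_l|c_j(f_l)|$. The Baker--Campbell--Hausdorff formula gives
\[ c_i\Big(\prod_lf_l\Big)=\sum_lc_i(f_l)+O(\Pi_i),\qquad \Pi_i=\sum\kappa_{j_1}\cdots\kappa_{j_r}. \]
The last sum is over non-empty tuples with all $j_\nu<i$ and $\sum(j_\nu+1)\le i+1$, and the constant does not depend on the number of factors.

If $\kappa_j=O(p^{j+1})+O(\lambda N^{j-1})$ for $j<i$, then $\Pi_i=O(p^{i+1})+o(\lambda N^{i-1})$. Indeed, after expanding, each term involving $\lambda$ is bounded by a constant times $\lambda N^{i-1}$ times one of $1/N$, $p/N$ or $\lambda/N^2$. This applies to the product $h_ph$, and shows that $c_i(h_ph)=c_i(h)+O(p^{i+1})+o(\lambda N^{i-1})$.

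For the product of the $n_{s_l}^{(x_l)}$, both $\sum_lc_i(f_l)$ and $\kappa_i$ equal $\mu_i+O(\mu_0+\dots+\mu_{i-1})$. The result follows by induction on $i$.
\end{proof}

\subsection{Construction}

Fix an integer $D\ge1$ with $z=\exp(DY_{k-1})\in\Gamma$, and a large constant $K$ to be chosen. For $p\to\infty$, choose integers $N$ so that
\[ Q:=\frac{N^{k-1}}{(k-1)!}\sim KR,\qquad\text{where } R=p^{k^2/(k-1)}=p^{k+1+1/(k-1)}. \]
In particular $p=o(N)$. Given a real number $\theta\ge2D$, we set $T=\lfloor\theta Q/D\rfloor$ and
\[ g_{p,\theta}=h_p\,n_b^{(N)}\,a^T. \]
This element lies in $M$ by \eqref{eq:deep}. Note that $z^{(T)}=\exp(DY_{k-1}+DTY_k)$.

\begin{lemma}\label{lem:bohr}
For $K$ large, there are $\eta>0$ and a proper closed set $\Omega\subset\R/\Z$ such that, for each $\theta\ge2D$, each $m\in\Z$ and all sufficiently large $p$:
\begin{enumerate}[leftmargin=8mm,label={\normalfont(\alph*)}]
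\item if $m\theta\notin\Omega$, then $g_{p,\theta}z^m\notin M$;
\item if $m\theta\in(0,\eta)+\Z$, then $g_{p,\theta}z^m\in M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $m$ and $\theta$. For a letter $s$ with $y_s=1$ and an integer $j=o(N)$, define
\[ \Delta=n_b^{(N)}\,(z^{(T)})^m\,\big(n_s^{(N+j)}\big)^{-1},\qquad\text{so that}\qquad g_{p,\theta}z^m=h_p\,\Delta\,n_s^{(N+j)}a^T. \]
Put $\lambda=1+|j|$. The element $f=n_b(n_s^{(j)})^{-1}$ has $c_0=0$, $c_1=-j-c_1(n_s)$ and $c_i=O(\lambda^i)$. Now $\Delta$ is the conjugate of $(z^{(T)})^m$ by $n_b^{(N)}$, multiplied by $f^{(N)}$. Hence
\begin{equation}\label{eq:delta}
c_0(\Delta)=0,\qquad c_i(\Delta)=O(\lambda N^{i-1}),\qquad c_k(\Delta)=\big(m\theta-j-c_1(n_s)+o(\lambda)\big)Q.
\end{equation}

\step \emph{Part (a).} Suppose that, for infinitely many $p$, the element $g_{p,\theta}z^m$ is represented by a word in $E$. Apply Lemma \ref{lem:moments} to $h=n_b^{(N)}(z^{(T)})^m$, with $N$ in place of $\lambda$. We get
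\[ \sum_ly_{s_l}x_l^{k-1}\sim N^{k-1},\qquad \sum_ly_{s_l}x_l^k\sim N^k. \]
Dividing shows that $x_q\ge(1-o(1))N$. The first relation then forces $y_{s_q}=1$ and $x_q=N+j$ with $j=o(N)$.

Remove this last letter $s=s_q$. The remaining factors have product $h_p\Delta$. By Lemma \ref{lem:moments} and \eqref{eq:delta}, their moments satisfy
\[ \mu_{k-1}\le Cp^k+O(\lambda N^{k-2}),\qquad \mu_k=c_k(\Delta)+o(\lambda Q), \]
where $C$ denotes constants depending only on $E$. Since all $y_{s_l}\ge1$ and $\lambda=o(N)$,
\[ 0\le\mu_k\le C\mu_{k-1}^{k/(k-1)}\le CR+O\big(\lambda Q\,(\lambda/N)^{1/(k-1)}\big)=CR+o(\lambda Q). \]
Thus $|m\theta-j-c_1(n_s)|\le C/K+o(1+|j|)$. It follows that $j$ is bounded, and that $m\theta$ lies in the closed $C/K$-neighbourhood $\Omega$ of the finite set $\{c_1(n_s):s\in E\}$ modulo $1$. We fix $K$ so large that $\Omega\ne\R/\Z$.

\step \emph{Part (b).} Take $s=b$, and $j\in\Z$ with $0<m\theta-j<\eta$. We have $c_k(\Delta)\sim(m\theta-j)Q$. This is too large for \eqref{eq:deep}, so we first subtract the nearest $k$-th power, as in the greedy approach to Waring's problem. Put
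\[ N'=\big\lfloor(k!\,c_k(\Delta))^{1/k}\big\rfloor,\qquad u=\Delta\,\big(n_b^{(N')}\big)^{-1}. \]
Then $N'$ has order $p^{k/(k-1)}$, so $L<N'<N+j<T$ for large $p$. Write
\[ \Delta=\Delta'\exp(c_k(\Delta)Y_k),\qquad n_b^{(N')}=n'\exp(N'^kY_k/k!). \]
Then $u=\Delta'\exp(tY_k)\,n'^{-1}$ with $t=O(p^k)$. We bound the three factors in the homogeneous norm $\max|c|^{1/\text{weight}}$.

The middle factor has norm $o(p)$. If $Z$ is present, the $Z$-coordinates of $\Delta'$ and $n'$ are $O(Q)$, which is $o(p^{k+2})$ as $k\ge3$. The other coordinates of $\Delta'$ contribute $O(N^{(k-2)/k})$, which is $o(p)$ as $k(k-2)<(k-1)^2$. Those of $n'$ contribute at most
\[ N'^{(k-1)/k}\le(k!\,\eta K)^{(k-1)/k^2}\,p. \]
So, if $\eta$ is small in terms of $E$ and $K$, we have $\|u\|\le p$ for large $p$. By \eqref{eq:deep},
\[ g_{p,\theta}z^m=(h_pua^L)\,a^{N'-L}\,b\,a^{N+j-N'-1}\,b\,a^{T-N-j-1}\in M.\qedhere \]
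\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fil}]
Let $\varphi_\theta$ be a horofunction obtained from a subsequence of $(g_{p,\theta})_p$. Since $\ell(z)=0$, Lemmas \ref{lem:exposed} and \ref{lem:bohr} give $\varphi_\theta(z^m)=0$ if $m\theta\in(0,\eta)+\Z$, and $\varphi_\theta(z^m)>0$ if $m\theta\notin\Omega$. When $1,\theta,\theta'$ are linearly independent over $\Q$, the pairs $(m\theta,m\theta')$ are dense in the torus, so $\varphi_\theta\ne\varphi_{\theta'}$. There is a continuum of numbers $\theta\ge2D$ which, together with $1$, are linearly independent over $\Q$.
\end{proof}

\section{Non-filiform subgroups}\label{sec:nonfil}

\begin{proposition}\label{prop:nonfil}
If $S$ contains an exposed set of rank $2$ with $\gr\h$ not filiform, then $\partial(G,S)$ contains a continuum of Busemann points.
\end{proposition}

In the Cartan group, Bodart and Tashiro \cite[\S3]{BT} use the staircases which best approximate a line. These minimize a second moment about the line. We replace this moment by a coordinate $\Ac$ of higher weight, and obtain the rays by minimization.

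\subsection{A model}

Let $J=2i+3$ be the least index $\ge2$ with $\dim W_J\ge2$. If $J>3$, let $\mathcal L\subset W_1$ be the line commuting with $W_2$. If $J=3$, let $\mathcal L=\ker\ell$. Choose letters $a,b\in E$ over the two endpoints of the segment, with $\bar a\notin\mathcal L$.

For small $\theta>0$, let $X\in\h$ lift $\bar X=(1-\theta)\bar a+\theta\bar b$. Let $Y\in\h$ lift the vector $\bar Y\in\mathcal L$ with $\bar a\equiv-\bar Y$ modulo $\R\bar X$. Then $\varepsilon:=\ell(\bar Y)=O(\theta)$, and each letter of $E$ has image $v\bar X+y\bar Y$, where
\[ -1\le y\le\frac{1-\theta}\theta,\qquad v=1-\varepsilon y. \]
In particular $v$ is bounded independently of $\theta$.

We work modulo $\h^{J+1}$. Set $Y_0=Y$, $Y_{j+1}=[Y_j,X]$ and $Z=\frac12[Y_i,Y_{i+1}]$. By Lemma \ref{lem:vergne}(b), or directly if $J=3$, the vectors $X,Y_0,\dots,Y_{J-1},Z$ form an adapted basis. The subspace $\mathfrak q=\Span(X,Y_{i+1},\dots,Y_{J-1})$ is a subalgebra, because $2(i+2)>J$. Each group element is uniquely of the form
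\[ q\cdot\exp(U),\qquad q\in\exp\mathfrak q,\quad U=u_0Y_0+\dots+u_iY_i+\Ac Z. \]
This defines functions on $\Gamma$: the \emph{state} $(u_0,\dots,u_i)$ and the \emph{action} $\Ac$. The function $u_0$ is a homomorphism. We put $\rho=\max(1,|u_0|,|u_1|^{1/2},\dots,|u_i|^{1/(i+1)})$.

View a word in $E$ as a path which follows, for each letter $s$, the one-parameter subgroup of $s$ for unit time. Along this path,
\[ \sum_{n\ge0}\frac{\ad_U^n\dot U}{(n+1)!}\equiv e^{\ad_U}\log s\pmod{\mathfrak q}. \]
Solving weight by weight, the derivative of a coordinate of weight $w$ is a polynomial in the state, of weighted degree at most $w-1$. Its top part can be computed in $\gr\h$. There $Y_0,\dots,Y_i$ commute, and $e^{\ad_U}X=X+\sum u_jY_{j+1}+u_i^2Z$. Therefore
\begin{equation}\label{eq:ode}
\dot u_0=y,\qquad \dot u_j=vu_{j-1}+O_\theta(\rho^{j-1}),\qquad \dot\Ac=vu_i^2+O_\theta(\rho^{J-2}).
\end{equation}
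In particular, $\rho$ is a Lipschitz function of time.

\subsection{Computations of the action}

Since $v$ can be negative, the action is not obviously bounded below. This is why we take $\theta$ small.

\begin{lemma}\label{lem:lower}
For each small $\theta>0$, there are constants $c,C>0$ with the following property. If $\rho\le R$ at both ends of a time interval $I$, then the variation of the action over $I$ satisfies
\[ \Delta\Ac\ge c\int_I\rho^{J-1}-C|I|-C_R, \]
where $C_R$ depends only on $\theta$ and $R$.
\end{lemma}
\begin{proof}
Put $F=\int_I\rho^{J-1}$ and $F_j=\int_I|u_j|^{p_j}$, where $p_j=\frac{J-1}{j+1}\ge2$. In this proof $C$ is independent of $\theta$, and $\Err$ denotes any quantity bounded in absolute value by
\[ C|\varepsilon|F+C_\theta\int_I\rho^{J-2}+C_{\theta,R}. \]
Boundary terms in integrations by parts are of this form, and $F\le\sum_jF_j+\Err$.

\step If $i\ge1$, integration by parts gives
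\[ \Delta\Ac=\int u_i^2(1-\varepsilon\dot u_0)+\Err=F_i+2\varepsilon\int u_0u_i\dot u_i+\Err=F_i+\Err. \]
If $i=0$, the same conclusion holds because $\varepsilon=0$.

\step Let $1\le j<i$. By \eqref{eq:ode}, the function $w=u_{j+1}+\varepsilon u_0u_j$ satisfies $\dot w=u_j+O(|\varepsilon|\rho^{j+1})+O_\theta(\rho^j)$. Hence
\begin{align*}
F_j&=\int|u_j|^{p_j-2}u_j\dot w+\Err=-(p_j-1)\int|u_j|^{p_j-2}\dot u_jw+\Err\\
&\le C\int\rho^{J-3-j}|u_{j+1}|+\Err.
\end{align*}
By Young's inequality, $F_j\le\eta F+C_\eta F_{j+1}+\Err$ for every $\eta>0$.

\step Let $j=0<i$. Here we use the one-sided bound $\dot u_0\ge-1$. The function $w=u_1+\varepsilon u_0^2/2$ satisfies $\dot w=u_0+O_\theta(1)$. If $u_0(t)>r$, then $u_0\ge r/2$ on $[t,t+r/2]\cap I$. If $u_0(t)<-r$, then $u_0\le-r/2$ on $[t-r/2,t]\cap I$. This interval of length $r/2$ is contained in $I$, unless $r\le2R$ and $t$ is within $R$ of an end of $I$.

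For $r\ge r_0(\theta)$, the function $w$ is monotone on that interval, with speed at least $r/4$. So $|w|\ge r^2/32$ on at least half of it. The Vitali covering lemma yields
\[ \big|\{|u_0|>r\}\big|\le C\,\big|\{|w|\ge r^2/32\}\big|+2R\cdot\mathbf 1_{r\le2R}\qquad(r\ge r_0). \]
Integrating against $r^{p_0-1}\,dr$, we get $F_0\le C\int|w|^{p_1}+\Err\le CF_1+\Err$.

\step Choose the constants $\eta$ successively for $j=1,\dots,i-1$, each small in terms of the previous ones. The estimates then combine to give $F\le CF_i+\Err=C\Delta\Ac+\Err$. For small $\theta$, the term $C|\varepsilon|F$ is absorbed on the left. We conclude using $C_\theta\rho^{J-2}\le\frac14\rho^{J-1}+C'_\theta$.
\end{proof}

From now on $\theta$ is fixed, and constants may depend on it.

\begin{lemma}\label{lem:upper}
There are $R_0$ and $C$ such that the following holds. From any state with $\rho\le R$, and for any integer $r\ge C_R$, some word of length $r$ leads to a state with $\rho\le R_0$ and has $\Delta\Ac\le Cr+C_R$.
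\end{lemma}
\begin{proof}
Consider the state equations \eqref{eq:ode} without error terms, and with $y$ an arbitrary control in $[-1,(1-\theta)/\theta]$. For small $y$ we have $v>0$, and a change of time turns this system into a chain of integrators. So every state near $0$ can be steered to $0$ in bounded time. By homogeneity, the same holds for every state of homogeneous norm $1$.

The equations are affine in $y$, so these trajectories can be approximated using step controls with only the two extreme values, which correspond to $a$ and $b$. The error terms vanish in the limit when large states are rescaled. By compactness, there is $R_1$ such that, from any state with $\rho\ge R_1$, some word of length $O(\rho)$ divides $\rho$ by at least $2$.

Use these words whenever $\rho\ge R_1$, and the letter $a$ otherwise. After a time depending only on $R$, the quantity $\rho$ stays below a constant $R_0$. From then on, $\dot\Ac$ is bounded independently of $R$.
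\end{proof}

\subsection{Back to horofunctions}

For each large power of two $T$, let $g_T$ minimize $\Ac$ among the elements of $M$ with $\ell=T$ and $\rho\le R_0$.

\begin{lemma}\label{lem:straight}
There is a constant $C$, independent of $T$, such that $|u_0(x)|\le C\sqrt r$ whenever $x$ is represented by a suffix of length $r$ of a geodesic word for $g_T$.
\end{lemma}
\begin{proof}
Fix such a word. Its letters lie in $E$ by Lemma \ref{lem:exposed}. Let $F(r)=\int_{T-r}^T\rho^{J-1}$. Suppose that $\rho\le R$ at the integer time $T-r$, and that $r\ge C_R$. By minimality, the last $r$ letters have no more action than the word given by Lemma \ref{lem:upper}. With Lemma \ref{lem:lower}, this gives
\begin{equation}\label{eq:cacc}
F(r)\le K_0r+C_R,
\end{equation}
where $K_0$ does not depend on $R$.

Set $K=2K_0+1$. Since the path starts at the state $0$, we have $F(T)\le KT$ for large $T$. Suppose that $F(2r)\le2Kr$. Then there is an integer $r'\in[r,2r]$ such that, at time $T-r'$, the value of $\rho$ is at most a constant $R$ depending only on $K$ and $\theta$. By \eqref{eq:cacc},
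\[ F(r)\le F(r')\le2K_0r+C_R\le Kr, \]
provided that $r$ exceeds a constant. Descending through the powers of two, we obtain $F(r)=O(r)$ for all $r\ge1$. As $J-1\ge2$ and $\rho$ is Lipschitz, $\rho=O(\sqrt r)$ on $[T-r,T]$. The claim follows since $u_0$ is a homomorphism.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nonfil}]
Choose geodesic words for the $g_T$. By a diagonal argument, there is a left-infinite word $\cdots s_2s_1$ each of whose finite suffixes is a suffix of one of them. The geodesic ray $s_1^{-1}s_2^{-1}\cdots$ defines a Busemann point
\[ \beta_\theta(x)=\lim_n\big(|s_n\cdots s_1x|-n\big). \]
If $\beta_\theta(x)=-|x|$, then $x^{-1}$ is represented by a suffix of a geodesic word for some $s_n\cdots s_1$, and hence for some $g_T$. Lemma \ref{lem:straight} gives $u_0^\theta(x)=O(\sqrt{|x|})$, where we now record the dependence on $\theta$.

Suppose that $\beta_\theta=\beta_{\theta'}$ with $\theta\ne\theta'$. Then $u_0^\theta$ and $u_0^{\theta'}$ are both $O(\sqrt n)$ at the $n$-th point of the ray. But $\ell$ is a linear combination of these two homomorphisms, and it equals $-n$ there. So the $\beta_\theta$ are pairwise distinct.
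\end{proof}

\section{Reduction to step 2}\label{sec:two}

\begin{proposition}\label{prop:two}
If $V_2\ne0$ and $[A,[A,V_1]]=0$ for every vertex $A$ of $P$, then $\partial(G,S)$ has the cardinality of the continuum.
\end{proposition}

The hypothesis does not bound the step of $G$: it holds for unitriangular groups with their elementary generators. We show that, far from the identity, the word metric nevertheless behaves like a weighted word length on a $2$-step quotient.

\subsection{Absorbing a normal subgroup}

\begin{lemma}\label{lem:thick}
Let $\Lambda$ be a nilpotent group, and $f\colon\Lambda\to[0,\infty)$ a subadditive function. Suppose that $\Lambda$ is generated by finitely many elements $t$ with $\sup_{n\ge0}f(t^n)<\infty$. Then there is $C$ such that every finite subset of $\Lambda$ has a left translate on which $f\le C$.
\end{lemma}
\begin{proof}
If $\Lambda$ is abelian, translate by $\prod_tt^N$ with $N$ large. Suppose that $\Lambda$ has step $s\ge2$. Then $\gamma_s(\Lambda)$ is generated by finitely many commutators $[y_i,t_i]$, where the $t_i$ are among the given generators. For $0\le m\le N$,
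\[ t_i^N[y_i,t_i]^{\pm m}=y_i^{\pm1}\,t_i^m\,y_i^{\mp1}\,t_i^{N-m}. \]
So translating by $\prod_it_i^N$ proves the claim for finite subsets of $\gamma_s(\Lambda)$.

Now let $\Phi\subset\Lambda$ be finite. Apply the induction hypothesis to $\Lambda/\gamma_s(\Lambda)$, with the infimum of $f$ on cosets. We get $U\in\Lambda$ and $z_x\in\gamma_s(\Lambda)$ such that $f(z_x^{-1}Ux)\le C_1$ for $x\in\Phi$. Choose $U'$ with $f(U'z_x)\le C_2$ for all $x\in\Phi$. Then $f(U'Ux)\le C_1+C_2$, and both constants are independent of $\Phi$.
\end{proof}

\subsection{The quotient}

Let $F$ be a proper face of $P$, possibly empty, which is maximal subject to $[F,V_1]\ne V_2$. Here brackets denote linear spans. Choose a linear form $\zeta$ on $\g$ which vanishes on $\g^3$, and induces a non-zero form on $V_2$ killing $[F,V_1]$. It defines a non-zero alternating form $\omega=\zeta([\cdot,\cdot])$ on $V_1/\Span F$.

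Let $S_F$ be the set of generators over $F$. The linear forms $\lambda$ on $\Span F$ with $\lambda(\bar s)\ge\zeta(\log s)$ for all $s\in S_F$ make up a non-empty polyhedron containing no line. Extend a vertex of this polyhedron to $V_1$, and subtract it from $\zeta$. We may thus assume that
\begin{equation}\label{eq:zeta}
\zeta(\log s)\le0\qquad\text{for all }s\in S_F,
\end{equation}
with equality on a subset $S'_F$ whose image spans $\Span F$.

Let $\mathfrak k$ be the ideal generated by $\log S'_F$, and let $\Lambda=G\cap\exp\mathfrak k$. Then $\zeta(\mathfrak k)=0$, and the normal closure $\Lambda_0$ of $S'_F$ has finite index in $\Lambda$.

\step \emph{The group $G/\Lambda$ has step $2$.} The proper faces containing $F$ define a complete fan in $V_1/\Span F$. Each ray of this fan is spanned by a vertex $A$ of $P$, and the maximality of $F$ gives $V_2=[F,V_1]+[A,V_1]$. By hypothesis, $[A,V_2]$ then lies in the ideal generated by $F$. These vertices span $V_1/\Span F$, so $V_3$ lies in that ideal too. Hence $\g/\mathfrak k$ has step $2$.

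\step \emph{Two generators.} Some ray of the fan is not in the kernel of $\omega$, and the $2$-dimensional cones containing it span the whole space. So $\omega$ is non-zero on one of these cones, which comes from a face $F'\supset F$. Choose $a,b\in S$ over $F'$ spanning its two rays. After ordering them and multiplying $\zeta$ by a positive number, $\omega(\bar a,\bar b)=1$.

\step \emph{The excess.} Let $\phi\colon G\to\R$ be a homomorphism with $\phi\le1$ on $S$, with equality exactly over $F'$. Put
\[ \ex(g)=|g|-\phi(g),\qquad \bex(g)=\inf_{h\in\Lambda}\ex(hg). \]
These functions are non-negative and subadditive, and $\bex$ is defined on $G/\Lambda$. The group $\Lambda_0$ is generated by finitely many conjugates of elements of $S'_F$, whose positive powers have bounded excess. So the conclusion of Lemma \ref{lem:thick} holds for $\ex$ on $\Lambda_0$, and hence on $\Lambda$. Apply it to elements which realize the infimum above within $1$. We obtain a constant $C$ and elements $U_n\in\Lambda$ with
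\begin{equation}\label{eq:quot}
\bex(x)\le\ex(U_nx)\le\bex(x)+C\qquad\text{whenever }|x|\le3n.
\end{equation}

\subsection{A continuum of slopes}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Limits in $n$ are taken along a fixed non-principal ultrafilter. For $\theta\in[0,1]$, let $\varphi_\theta$ be the horofunction given by the sequence $U_na^nb^{\lfloor\theta n\rfloor}$. By \eqref{eq:quot},
\[ \sigma(\theta):=1+\limsup_{m\to\infty}\frac{\varphi_\theta(a^{-m})}m=\limsup_{m\to\infty}\frac1m\lim_n\bex\big(a^nb^{\lfloor\theta n\rfloor}a^{-m}\big). \]
It suffices to show that $\sigma$ takes a continuum of values. Clearly $\sigma(0)=0$.

\step \emph{We have $\sigma(1)>0$.} Let $n\ge m$, and let $s_1\cdots s_L$ represent $a^nb^na^{-m}$ in $G/\Lambda$. Put $c=\sum_i(1-\phi(s_i))$; we may assume $c\le2m+1$. Evaluating $\zeta\circ\log$ gives
\[ \tfrac12(n^2+nm)+O(n)=\sum_i\zeta(\log s_i)+\tfrac12\sum_{i<j}\omega(\bar s_i,\bar s_j). \]
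Only $O(c)$ letters do not lie over $F'$. The others are congruent to $\alpha_i\bar a+\beta_i\bar b$ modulo $\Span F$, where $\alpha_i,\beta_i\ge0$, $\sum\alpha_i=n-m+O(c)$ and $\sum\beta_i=n+O(c)$. In particular only $O(n)$ letters lie outside $S_F$. By \eqref{eq:zeta}, the right-hand side is at most $\frac12n(n-m)+O((c+1)n)$. Hence $m=O(c+1)$, as required.

\step \emph{If $\theta'<\theta$, then $\sigma(\theta)\le\sigma(\theta')+2(\theta-\theta')$.} We compute in $G/\Lambda$, where $ab=baz$ with $z$ central. Put $p=\lfloor\theta n\rfloor$, $p'=\lfloor\theta'n\rfloor$, $j=\lfloor m(\theta-\theta')\rfloor$ and $q=p-p'+j$. Then
\[ a^nb^pa^{-m}=b^{-j}\cdot a^nb^{p'}a^{-m}\cdot z^rb^q,\qquad r=m(p-p')-j(n-m). \]
For $n$ large in terms of $m$, we have $|r|\le2n$. Write $r=\kappa q_1+q_2$ with $q_1=\lfloor q/2\rfloor$ and $0\le q_2<q_1$. Then $\kappa$ is bounded in terms of $\theta-\theta'$ alone, and
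\[ z^rb^q=(a^\kappa b^{q_1}a^{-\kappa})\,(ab^{q_2}a^{-1})\,b^{q-q_1-q_2} \]
has excess at most $2|\kappa|+2$. As $\ex(b^{-j})=2j$, the claim follows by subadditivity.

\step Let $0<v<\sigma(1)$ and $\theta_0=\sup\{\theta:\sigma(\theta)\le v\}$. The last inequality shows that $\sigma(\theta_0)\le v$, so $\theta_0<1$. Letting $\theta$ decrease to $\theta_0$, it also shows that $\sigma(\theta_0)\ge v$. So $\sigma$ takes every value in $(0,\sigma(1))$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:C}]
In case (1), Lemma \ref{lem:edge} gives an exposed set of rank $2$ with $\gr\h$ not filiform, and Proposition \ref{prop:nonfil} applies.

In case (2), the vertex $A$ and its neighbours span $V_1$, so $[A,[A,B]]\ne0$ for some neighbour $B$. Take the exposed set given by Lemma \ref{lem:edge}. The generator $a$ over $A$ is alone over an endpoint, and $[\bar a,W_2]\ne0$. We apply Proposition \ref{prop:fil} if $\gr\h$ is filiform, and Proposition \ref{prop:nonfil} otherwise.

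In case (3), we have $V_2\ne0$ because $G$ is not virtually abelian, and Proposition \ref{prop:two} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A} and Corollary \ref{cor:B}]
If all vertices are simple, then (2) or (3) holds in Theorem \ref{thm:C}. For the corollary, recall that a subset of a nilpotent group generates as soon as it generates the abelianization. Here the abelianization embeds in $V_1$. So if two elements of $\Sigma^\pm$ lay over the same vertex, one element could be removed from $\Sigma$.
\end{proof}

\begin{remark}
Simplicity of a vertex is needed only for Proposition \ref{prop:fil}, where it ensures that $y_s\ge1$ for every letter $s\ne a$. A second letter over the same vertex, such as $a$ times a central commutator, can fill the gaps used in Lemma \ref{lem:bohr}(a). To finish the nilpotent case of the conjecture, one would have to treat the generating sets for which every edge of $P$ generates a filiform algebra, some vertices satisfy $[A,[A,V_1]]\ne0$, and none of those vertices is simple.
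\end{remark}

\end{document}
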